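\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cyc}{\mathrm{cyclic}}

\title{A short proof of Razamat's\\ $A_2$ and $A_3$ kernel identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Razamat conjectured kernel identities for elliptic difference operators
attached to the root systems $A_2$ and $A_3$. Ruijsenaars proved the elliptic
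$A_2$ identities and the hyperbolic $A_3$ identities by long residue
calculations. We give a short proof of the elliptic $A_2$ identities. It
consists of one evaluation, which is Weierstrass' three-term identity, and a
count of the zeros of a theta function. The same method proves the elliptic
$A_3$ identities, which Ruijsenaars left open, and his hyperbolic theorem
follows by a limit.
\end{abstract}

\tableofcontents

\section{Introduction}

A function of several vector variables is called a kernel function for an
operator when the result of applying the operator does not depend on the vector
on which it acts. Such functions are a basic tool for quantum integrable systems
of Calogero-Moser type. While studying surface defects in superconformal field
theories, Razamat~\cite{Ra18} found two new examples, one for the root system
$A_2$ and one for $A_3$. He tested the kernel property in a series expansion,
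but did not prove it. The ground states of the two models were later studied
in~\cite{NNR23}.

We state the identities in the conventions of Ruijsenaars~\cite{Ru20}. Fix
$r,a_+,a_->0$, and let $G$ and $R_\pm$ be the elliptic gamma function and the
theta functions defined in Appendix~A. We write
\be
X_N:=\{x\in\C^N\mid x_1+\dots+x_N=0\},\qquad x_{jk}:=x_j-x_k,
\ee
and $f(x\pm y):=f(x+y)f(x-y)$. For $\de=+,-$, let $T_{k,\de}$ be the shift on
$X_N$ that adds $ia_{-\de}(1-1/N)$ to $x_k$ and $-ia_{-\de}/N$ to the other
coordinates. Razamat's analytic difference operators (A$\De$Os) on $X_3$ and
$X_4$ are
\be\label{A2}
A_{2,\de}(\mu;x):=\frac{R_\de(x_{23}\pm\mu)}{\prod_{j=2}^3R_\de(x_{1j}-ia_\de/2)}
\,T_{1,\de}+\cyc,\qquad \mu\in\C,
\ee
\be\label{A3}
A_{3,\de}(x):=\frac{R_\de(x_{23})R_\de(x_{34})R_\de(x_{42})}
{\prod_{j=2}^4R_\de(x_{1j}-ia_\de/2)}\,T_{1,\de}+\cyc,
\ee
where `cyclic' stands for the terms obtained by cyclic permutation of the
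indices. With $\de_2:=i(a_++a_-)/6$, $\de_3:=i(a_++a_-)/4$ and $d\in\C$, put
\be\label{S2}
\cS_2(v,w,z):=\prod_{k,l,m=1}^3G(v_k+w_l+z_m-\de_2),\qquad v,w,z\in X_3,
\ee
\be\label{S3}
\cS_3(d;v,w):=\prod_{k,l=1}^4G(v_k+w_l-\de_3\pm d),\qquad v,w\in X_4.
\ee
The kernel identities are the following equalities of meromorphic functions:
\be\label{kid2}
A_{2,\de}(\mu;v)\cS_2=A_{2,\de}(\mu;w)\cS_2=A_{2,\de}(\mu;z)\cS_2,
\qquad \de=+,-,
\ee
\be\label{kid3}
A_{3,\de}(v)\cS_3=A_{3,\de}(w)\cS_3,\qquad \de=+,-.
\ee

The main result of~\cite{Ru20} (Theorem~2.2 and Corollary~2.3 there)
is~\eqref{kid2}. Its proof compares residues in $v_1$ at seven poles. One of
these comparisons leads to residues in $v_2$ at eight further poles, and two of
those call for a third round. By a different argument, based on asymptotics and
three auxiliary identities, Theorem~3.3 of~\cite{Ru20} establishes the
hyperbolic version of~\eqref{kid3}. The elliptic version is left open there. We
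know of no other proof of~\eqref{kid2}, and of no earlier proof of the elliptic
identities~\eqref{kid3}.

In Section~2 we prove~\eqref{kid2}. The point is to compare the actions on $v$
and $w$ as functions of the \emph{third} vector $z$. The coefficients of the two
A$\De$Os are then constants, so there are no poles to examine. Their difference
gives a theta function of order six with too many zeros. Up to symmetry the
zeros are of two kinds. At the first kind every term vanishes, and at the second
only three terms survive.

In Section~3 we prove~\eqref{kid3} in the same way. As there is no third vector,
we must first check that the poles cancel. After that two evaluations again
suffice. Subsection~3.1 treats the elliptic case and Subsection~3.2 its
hyperbolic limit. Section~4 adds a rational $A_2$ kernel identity. Appendix~A
collects the standard facts on theta and gamma functions that we need.

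No result of~\cite{Ru20} is assumed, but we owe several things to that paper.
The reduction to theta function identities is the one made there. For $A_3$, the
quasi-periodicity and pole cancellation of Lemma~\ref{entire} are noted in
another form in its Subsection~3.1, and the point~\eqref{pt1} is the elliptic
analog of the hyperbolic consistency test that follows its Proposition~3.2.
Proving theta function identities by counting zeros is a classical method,
cf.~\cite{Ro16}. The three-term identity is due to Weierstrass (see~\cite{Ko14}
for its history), and shifted forms of it also close the last two cases of
Sublemma~2.6 in~\cite{Ru20}.

\section{The $A_2$ identities}

Since $G$ is symmetric in $a_+$ and $a_-$, we may take $\de=+$ throughout. We
set
\be
R:=R_+,\quad t:=ia_+/2,\quad \Lambda:=\Z\pi/r+2t\Z,\quad
[x]:=e^{-irx}R(x-t).
\ee
The function $R$ is even, and $[x]$ is odd with zero set $\Lambda$. Congruence
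always refers to $\Lambda$.

The difference equation~\eqref{Gade} gives
\be\label{red2}
A_{2,+}(\mu;v)\cS_2=\Phi(v,w,z)\prod_{k,l,m}G(v_k+w_l+z_m-\de_2-ia_-/3),
\ee
where
\be\label{Phi}
\Phi(v,w,z):=\frac{R(v_{23}\pm\mu)}{R(v_{12}-t)R(v_{13}-t)}
\prod_{l,m}R(v_1+w_l+z_m-t/3)+\cyc.
\ee
So we must show that $\Phi$ is invariant under $v\leftrightarrow w$. To remove
the shifts by multiples of $t$, put
\be
\nu:=\mu+t,\qquad u:=(z_1+2t/3,\ z_2+2t/3,\ z_3-4t/3)\in X_3.
\ee
From $R(x-t)=e^{irx}[x]$ and $R(x+t)=-e^{-irx}[x]$ we get
\begin{align*}
R(v_{23}\pm\mu)&=-e^{2ir\nu}[v_{23}\pm\nu],\\
R(v_{12}-t)R(v_{13}-t)&=e^{3irv_1}[v_{12}][v_{13}],\\
\prod_{l,m}R(v_1+w_l+z_m-t/3)&=-e^{3irv_1-6iru_3}\prod_{l,m}[v_1+w_l+u_m].
\end{align*}
Hence
\be\label{PhiL}
\Phi(v,w,z)=e^{2ir\nu-6iru_3}L(v,w,u),
\ee
where
\be\label{L}
L(v,w,u):=\sum_{k=1}^3b_k(v)\prod_{l,m=1}^3[v_k+w_l+u_m],\qquad
b_1(v):=\frac{[v_{23}\pm\nu]}{[v_{12}][v_{13}]},
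\ee
and $b_2,b_3$ are defined cyclically.

\begin{theorem}\label{thm2}
For $\nu\in\C$ and $v,w,u\in X_3$ we have $L(v,w,u)=L(w,v,u)$.
\end{theorem}

\begin{corollary}\label{cor2}
The elliptic $A_2$ kernel identities~\eqref{kid2} hold for all $\mu\in\C$.
\end{corollary}

The corollary follows from \eqref{red2}, \eqref{PhiL} and the symmetry of
$\cS_2$ in its three arguments. Dividing $\Phi(v,w,z)=\Phi(w,v,z)$ by
$\prod_{k,l,m}R(v_k+w_l+z_m-t/3)$ gives the equality $\cL_r=\cR_r$ stated as
Theorem~2.2 in~\cite{Ru20}.

To prove the theorem, we may fix $v$ and $w$ such that the nine numbers
\be
p_{kl}:=-v_k-w_l,\qquad k,l=1,2,3,
\ee
are pairwise incongruent, since this holds on a dense set. Then all $b_k(v)$ and
$b_l(w)$ are finite. The difference $D(u):=L(v,w,u)-L(w,v,u)$ is a combination
of the row and column products of a $3\times3$ matrix:
\be\label{D}
D(u)=\sum_kb_k(v)\prod_lM_{kl}-\sum_lb_l(w)\prod_kM_{kl},\qquad
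M_{kl}:=\prod_{m=1}^3[u_m-p_{kl}].
\ee

\begin{lemma}\label{zeros2}
We have $D(u)=0$ whenever $u_1$ and $u_2$ are two different numbers among the
$p_{kl}$.
\end{lemma}

\begin{proof}
The function $D$ is invariant under permutations of the $v_k$ and of the $w_l$,
and it changes sign under $v\leftrightarrow w$. This leaves two cases.

If $(u_1,u_2)=(p_{11},p_{22})$, then $u_3=p_{33}$. The diagonal of $M$ vanishes,
and with it all six terms of~\eqref{D}.

If $(u_1,u_2)=(p_{12},p_{13})$, then $u_3=2v_1-w_1$. In terms of
\[
x:=v_{12},\quad y:=v_{13},\quad
\alpha:=w_{12},\quad\beta:=w_{13},\quad\gamma:=w_{23},
\]
the matrix $M$ reads
\[
\begin{pmatrix}
{[\alpha][\beta][x+y]}&0&0\\
{[x-\alpha][x-\beta][y]}&[x][x-\gamma][y-\alpha]&[x][x+\gamma][y-\beta]\\
{[y-\alpha][y-\beta][x]}&[y][y-\gamma][x-\alpha]&[y][y+\gamma][x-\beta]
\end{pmatrix}.
\]
Only the last two rows and the first column contribute, with coefficients
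\[
b_2(v)=\frac{[y\pm\nu]}{[x][x-y]},\qquad
b_3(v)=-\frac{[x\pm\nu]}{[y][x-y]},\qquad
b_1(w)=\frac{[\gamma\pm\nu]}{[\alpha][\beta]}.
\]
The three products share the factor
$K:=[x][y][x-\alpha][x-\beta][y-\alpha][y-\beta]$, and we obtain
\[
D(u)=\frac{K}{[x-y]}\Big([x\pm\gamma][y\pm\nu]-[x\pm\nu][y\pm\gamma]
-[x\pm y][\gamma\pm\nu]\Big).
\]
This is zero by the three-term identity~\eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $u_1$ and let $u_2$ vary, with $u_3=-u_1-u_2$. Then $M_{kl}$ is a constant
multiple of $[u_2-p_{kl}][u_2+u_1+p_{kl}]$. By~\eqref{pair}, this is a theta
function of order~2 whose multiplier does not depend on $k,l$. So $D$ is a theta
function of order~6 in $u_2$. By Lemma~\ref{count}, it vanishes identically if
it has more than six incongruent zeros.

When $u_1$ is one of the $p_{kl}$, Lemma~\ref{zeros2} supplies eight zeros.
Hence $D(u)=0$ whenever $u_1$ is one of the $p_{kl}$. As $D$ is symmetric in
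$u_1$ and $u_2$, it follows that for arbitrary $u_1$ we have the nine zeros
$u_2=p_{kl}$. Thus $D=0$.
\end{proof}

\section{The $A_3$ identities}

\subsection{The elliptic case}

Here \eqref{Gade} gives
\be\label{red3}
A_{3,+}(v)\cS_3=\Psi(v,w)\prod_{k,l}G(v_k+w_l-\de_3-ia_-/4\pm d),
\ee
where
\be\label{Psi}
\Psi(v,w):=\frac{R(v_{23})R(v_{34})R(v_{42})}{\prod_{j=2}^4R(v_{1j}-t)}
\prod_{l=1}^4f(v_1+w_l)+\cyc,
\ee
\be\label{f}
f(x):=R(x-t/2\pm d)=R(x+\xi)R(x-\xi-t),\qquad \xi:=d-t/2.
\ee
Because $R$ is even, $\Psi$ is invariant under all permutations of the $v_k$ and
of the $w_l$.

\begin{theorem}\label{thm3}
For $d\in\C$ and $v,w\in X_4$ we have $\Psi(v,w)=\Psi(w,v)$.
\end{theorem}

\begin{corollary}
The elliptic $A_3$ kernel identities~\eqref{kid3} hold for all $d\in\C$.
\end{corollary}

The corollary is immediate from~\eqref{red3}. For the theorem we need two
lemmas. The first says that $\Psi$ is the same kind of function of $v$ as
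of~$w$.

\begin{lemma}\label{entire}
The function $\Psi$ is holomorphic on $X_4\times X_4$. As a function $F(x)$ of
either argument, it satisfies, for all $n\in\Z^4\cap X_4$,
\be\label{level}
F(x+\pi n/r)=F(x),\qquad F(x+2tn)=e^{-4ir\,n\cdot(x+tn)}F(x).
\ee
\end{lemma}

\begin{proof}
The first relation is clear, and for the second we use~\eqref{Rqp}. Under
$w\to w+2tn$, the $k$th summand of~\eqref{Psi} is multiplied by $e^{-2irE}$ with
\[
E=\sum_ln_l(2v_k+2w_l-t+2tn_l)=2n\cdot(w+tn).
\]
Under $v\to v+2tn$, the sign $\prod_{j<l}(-1)^{n_j+n_l}$ equals~1. Writing
$y:=v+tn$, the $k$th summand is multiplied by $e^{-2irE}$ with
\begin{align*}
E&=\sum_{j<l}n_{jl}y_{jl}-2\sum_jn_{kj}y_{kj}+t\sum_jn_{kj}
+\sum_ln_k(2y_k+2w_l-t)\\
&=4n\cdot y-2(4n_ky_k+n\cdot y)+4tn_k+(8n_ky_k-4tn_k)=2n\cdot y.
\end{align*}
This proves~\eqref{level}.

Let $\De(v):=\prod_{j<l}[v_{jl}]$. The function $\De\Psi$ is holomorphic, and it
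is antisymmetric in $v$, so it vanishes for $v_{jl}=0$. A translation
$v\to v+\lambda n$ with $\lambda\in\Lambda$ multiplies it by a function without
zeros. Choosing $n$ with $n_{jl}=1$, we see that it vanishes on each hyperplane
$v_{jl}=\lambda$. These hyperplanes of $X_4$ are distinct. They form the zero
set of $\De$, which vanishes on them to first order. Hence $\Psi$ is
holomorphic.
\end{proof}

Now fix generic $v$ and $d$, and put
\be
D(w):=\Psi(v,w)-\Psi(w,v),\qquad q_k:=\xi-v_k.
\ee

\begin{lemma}\label{zeros3}
The function $D$ vanishes at the two points
\begin{align}
w&=(q_1,\ q_2,\ q_3,\ -3\xi-v_4),\label{pt1}\\
w&=(q_1,\ q_2,\ t-\xi-v_3,\ -t-\xi-v_4).\label{pt2}
\end{align}
\end{lemma}

\begin{proof}
By genericity, no denominator in $\Psi(v,w)$ or $\Psi(w,v)$ vanishes at these
points. By~\eqref{f}, the function $f$ vanishes at $\xi$, $t-\xi$ and $-t-\xi$.
At~\eqref{pt2} we therefore have $f(v_k+w_k)=0$ for all $k$, so all eight
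summands of $D$ vanish.

At~\eqref{pt1} we have $v_j+w_j=\xi$ for $j=1,2,3$, so only the fourth summand
of~\eqref{Psi} survives. For these $j$ we also have
$f(v_4+w_j)=R(v_{4j}+2\xi)R(v_{4j}-t)$, which cancels the denominator:
\[
\Psi(v,w)=f(v_4+w_4)\prod_{j<l\le3}R(v_{jl})\prod_{j\le3}R(v_{4j}+2\xi).
\]
The conditions $v_j+w_j=\xi$ are symmetric, so the same formula holds with $v$
and $w$ interchanged. Finally, $w_{jl}=-v_{jl}$ and
$w_{4j}+2\xi=-(v_{4j}+2\xi)$ for $j,l\le3$, and $R$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $w_1,w_2$ and let $w_3$ vary, with $w_4=-w_1-w_2-w_3$. By
Lemma~\ref{entire} with $n=(0,0,1,-1)$, $D$ is a theta function of order~4 in
$w_3$. So it vanishes identically if it has five incongruent zeros. We use this
three times, together with the invariance of $D$ under permutations of the $v_k$
and of the $w_l$.

First let $(w_1,w_2)=(q_1,q_2)$. From Lemma~\ref{zeros3} and the transpositions
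$v_3\leftrightarrow v_4$ and $w_3\leftrightarrow w_4$ we get the zeros
\[
w_3=\xi-v_3,\quad \xi-v_4,\quad -3\xi-v_3,\quad -3\xi-v_4,\quad t-\xi-v_3,
\]
which are incongruent for generic $v$ and $d$. Hence $D(w)=0$ whenever two
different $q_k$ occur among the coordinates of~$w$.

Next let $w_1=q_1$, with $w_2$ generic. We get six incongruent zeros by
requiring that $w_3$ or $w_4$ be one of $q_2,q_3,q_4$. Hence, by continuity,
$D(w)=0$ whenever some $q_k$ occurs among the coordinates of~$w$.

Finally let $w_1,w_2$ be generic. We get eight incongruent zeros by requiring
that $w_3$ or $w_4$ be one of $q_1,\dots,q_4$. Thus $D=0$, and continuity
removes the restriction on $v$ and~$d$.
\end{proof}

\subsection{The hyperbolic case}

In the hyperbolic regime, $\cS_3$ is given by~\eqref{S3} with $G$ the hyperbolic
gamma function, and the A$\De$Os are
\be\label{A3h}
A_{3,\de}(x):=\frac{c_\de(x_{23})c_\de(x_{34})c_\de(x_{42})}
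{\prod_{j=2}^4s_\de(x_{1j})}\,T_{1,\de}+\cyc,
\ee
with $c_\de(x):=\cosh(\pi x/a_\de)$ and $s_\de(x):=\sinh(\pi x/a_\de)$. The
following is Theorem~3.3 of~\cite{Ru20}.

\begin{corollary}\label{hyp}
The identities~\eqref{kid3} hold in the hyperbolic regime.
\end{corollary}

\begin{proof}
The hyperbolic gamma function satisfies~\eqref{Gade} with $R_\pm$ replaced by
$2c_\pm$. Since $c_\de(x-ia_\de/2)=-is_\de(x)$, this replacement
turns~\eqref{A3} into a constant multiple of~\eqref{A3h}. In view
of~\eqref{red3}, we need only prove Theorem~\ref{thm3} with $R$ replaced by
$2c_+$. Now~\eqref{R} yields, as $r\to0$,
\[
\frac{R(x)}{R(0)}=\prod_{k=1}^\infty
\Big(1+\frac{\sin^2rx}{\sinh^2((k-\frac12)ra_+)}\Big)
\ \longrightarrow\
\prod_{k=1}^\infty\Big(1+\frac{x^2}{(k-\frac12)^2a_+^2}\Big)=c_+(x),
\]
by dominated convergence (use $\sinh y\ge y$ for $y\ge0$). As $\Psi$ is
homogeneous of degree~8 in $R$, the assertion follows.
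\end{proof}

\section{Further developments}

The limit in the proof of Corollary~\ref{hyp} applies equally to~\eqref{Phi},
and gives the hyperbolic $A_2$ identities. In~\cite{Ru20} the further limit to
the rational regime produced only a trivial identity. The form~\eqref{L}
contains no shifts by fractions of a period, and it has a non-trivial limit.

\begin{proposition}
Let $\alpha>0$ and $\nu\in\C$, and define
\[
A(\nu;x):=\frac{x_{23}^2-\nu^2}{x_{12}x_{13}}
\exp\Big(\frac{i\alpha}{3}\big(2\partial_{x_1}-\partial_{x_2}-\partial_{x_3}\big)\Big)
+\cyc,
\]
\[
\cS(v,w,z):=\prod_{k,l,m=1}^3\Gamma\Big(\frac13+\frac{v_k+w_l+z_m}{i\alpha}\Big).
\]
Then $A(\nu;v)\cS=A(\nu;w)\cS=A(\nu;z)\cS$ for $v,w,z\in X_3$.
\end{proposition}

\begin{proof}
By~\eqref{R} we have
\[
[x]=-2i\sin(rx)\prod_{k=1}^\infty(1-e^{2irx-2kra_+})(1-e^{-2irx-2kra_+}).
\]
The function $L$ is homogeneous in $[\,\cdot\,]$. Letting $a_+\to\infty$ and
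then $r\to0$, with $v,w,u,\nu$ fixed, we see that Theorem~\ref{thm2} holds with
$[x]$ replaced by $x$. With this replacement in $L$, the relation
$\Gamma(x+1)=x\Gamma(x)$ gives
\[
A(\nu;v)\cS=(i\alpha)^{-9}L(v,w,z)\prod_{k,l,m}
\Gamma\Big(\frac{v_k+w_l+z_m}{i\alpha}\Big),
\]
which is symmetric in $v$, $w$ and $z$.
\end{proof}

The coefficient of $-\nu^2$ in $A(\nu;x)$ is the rational A$\De$O of
Subsection~4.1 in~\cite{Ru20}, so $\cS$ is a kernel function for that operator
as well.

\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{theorem}{0}

\section*{Appendix A. Theta and gamma functions}
\addcontentsline{toc}{section}{Appendix A. Theta and gamma functions}

The elliptic gamma function~\cite{Ru97} and the functions $R_\pm$ are
\be
G(x):=\prod_{m,n=0}^\infty
\frac{1-e^{-(2m+1)ra_+-(2n+1)ra_--2irx}}{1-e^{-(2m+1)ra_+-(2n+1)ra_-+2irx}},
\ee
\be\label{R}
R_\de(x):=\prod_{k=1}^\infty\big(1-e^{2irx-(2k-1)ra_\de}\big)
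\big(1-e^{-2irx-(2k-1)ra_\de}\big).
\ee
Comparing factors gives
\be\label{Gade}
\frac{G(x+ia_{-\de}/2)}{G(x-ia_{-\de}/2)}=R_\de(x),\qquad\de=+,-.
\ee
The hyperbolic gamma function~\cite{Ru97} is meromorphic, is symmetric in $a_+$
and $a_-$, and satisfies~\eqref{Gade} with right-hand side
$2\cosh(\pi x/a_\de)$. We use no other property of it.

From~\eqref{R} one reads off that $R=R_+$ is entire, even and $\pi/r$-periodic,
that its zeros are simple and form the set $t+\Lambda$, and that
\be\label{Rqp}
R(x+2mt)=(-1)^me^{-2irm(x+mt)}R(x),\qquad m\in\Z.
\ee
Consequently $[x]=e^{-irx}R(x-t)$ satisfies
\be\label{br}
[-x]=[x+\pi/r]=-[x],\qquad [x+2t]=-e^{-2ir(x+t)}[x].
\ee

We call an entire $\pi/r$-periodic function $F$ a \emph{theta function of
order}~$n$ if $F(x+2t)=Ce^{-2irnx}F(x)$ for a constant $C\ne0$, and we call
$Ce^{-2irnx}$ its multiplier. By~\eqref{br}, the product
$F(x)=[x+\alpha][x+\beta]$ has order~2, and its multiplier depends on $\alpha$
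and $\beta$ only through their sum:
\be\label{pair}
F(x+2t)=e^{-2ir(2x+\alpha+\beta+2t)}F(x).
\ee
The following two lemmas are classical.

\begin{lemma}\label{count}
A theta function of order $n$ with more than $n$ pairwise incongruent zeros
vanishes identically.
\end{lemma}

\begin{proof}
If $F\ne0$, then $F'/F$ is $\pi/r$-periodic and changes by $-2irn$ under
$x\to x+2t$. Its integral around a period rectangle whose boundary avoids the
zeros is therefore $2\pi in$. So $F$ has exactly $n$ zeros inside.
\end{proof}

\begin{lemma}[Weierstrass]
For all $x,y,\gamma,\nu\in\C$ we have
\be\label{three}
[x\pm\gamma][y\pm\nu]-[x\pm\nu][y\pm\gamma]-[x\pm y][\gamma\pm\nu]=0.
\ee
\end{lemma}

\begin{proof}
By~\eqref{pair}, the left-hand side is a theta function of order~2 in $x$. Since
$[x\pm y]=-[y\pm x]$, it vanishes at $x=y,\gamma,\nu$. For generic
$y,\gamma,\nu$ Lemma~\ref{count} applies, and the general case follows by
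continuity.
\end{proof}

\end{document}
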